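\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]

\DeclareMathOperator{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb E}
\numberwithin{equation}{section}

\title{Digit sums of different orders of magnitude in two coprime bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_q(n)$ be the sum of the digits of $n$ in base $q$.
Drmota and Spiegelhofer proved that $(s_2(n),s_3(n))$ takes every large value $(k_1,k_2)$ for which $k_1/k_2$ lies in a fixed compact subset of $(0,\infty)$.

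We show that it suffices to assume
\[\min(k_1,k_2)\ge\max(k_1,k_2)^{2/5+\varepsilon}.\]
The same holds in any two coprime bases, subject to a necessary congruence, and we determine the number of solutions of a suitable length up to a subexponential factor. For example, the equation $s_2(n)=s_3(n)^2$ has infinitely many solutions.
\end{abstract}

\maketitle

\section{Introduction and main result}

For integers $q\ge2$ and $n\ge0$, let $s_q(n)$ denote the sum of the digits of $n$ in base $q$. The digits of a random integer below $q^L$ are independent and uniformly distributed. Hence $s_q(n)$ is close to $\frac{q-1}2\log_qN$ for most $n<N$, with Gaussian fluctuations of order $\sqrt{\log N}$.

This paper is about the values taken by the pair $(s_p(n),s_q(n))$, where $p,q\ge2$ are fixed coprime bases. Both entries are congruent to $n$ modulo $d=\gcd(p-1,q-1)$. We therefore call $(k_1,k_2)$ \emph{admissible} if $k_1\equiv k_2\bmod d$. Near the mean values there is no other restriction, by the following local limit theorem \cite[Theorem~4]{Dr}.

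\begin{theorem*}[Drmota 2001]
As $N\to\infty$, uniformly for admissible $(k_1,k_2)$,
\[
\frac1N\#\{n<N:s_p(n)=k_1,\ s_q(n)=k_2\}=d\,\varphi_{p,N}(k_1)\varphi_{q,N}(k_2)+o\Bigl(\frac1{\log N}\Bigr),
\]
where $\varphi_{r,N}$ is the normal density with mean $\frac{r-1}2\log_rN$ and variance $\frac{r^2-1}{12}\log_rN$.
\end{theorem*}

M\"ullner and Shubin \cite{MS} recently extended this to any number of pairwise coprime bases, with a nearly optimal error term.

Values far from the mean are harder to produce. Senge and Straus \cite{SS} showed that each pair is taken only finitely often. After work of Deshouillers, Habsieger, Laishram, and Landreau \cite{DHLL}, it was proved by La Bret\`eche, Stoll, and Tenenbaum \cite{BST} that the ratios $s_p(n)/s_q(n)$ are dense in $(0,\infty)$. Spiegelhofer \cite{Sp} then showed that $s_2(n)=s_3(n)$ infinitely often. Drmota and Spiegelhofer \cite{DS} established a local limit theorem for $(s_2(3^Kn),s_3(n))$, where $n<N$ and $K=O(\log N)$, and its analogue with the bases exchanged. From these they obtained the following result.

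\begin{theorem*}[Drmota--Spiegelhofer 2025]
Let $\delta>0$. If $k_1,k_2$ are sufficiently large and $\min(k_1,k_2)\ge\delta\max(k_1,k_2)$, then some $n$ satisfies $s_2(n)=k_1$ and $s_3(n)=k_2$.
\end{theorem*}

More recently, Jelinek \cite{Je} proved that in any two multiplicatively independent bases the ratio of the digit sums equals each positive rational number infinitely often. He also gave a lower bound for the number of solutions.

All of these existence results concern digit sums of the same order of magnitude. Our main theorem allows one of them to be smaller than the square root of the other. Put
\[
\lambda=\frac{\log q}{\log p},\qquad \mu=\frac{(p-1)\lambda}2,
\]
so that $s_p$ has mean $\mu L+O(1)$ on $[0,q^L)$.

\begin{theorem}\label{thm_main}
Let $\varepsilon>0$, and let $L$ be sufficiently large in terms of $p,q,\varepsilon$. Suppose that $(k_1,k_2)$ is admissible and
\[
|k_1-\mu L|\le L^{3/5},\qquad L^{2/5+\varepsilon}\le k_2\le(q-1)L-L^{2/5+\varepsilon}.
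\]
Then every $n\in[0,q^L)$ with $s_q(n)=k_2$ can be turned into an integer $n'$ with
\[s_p(n')=k_1,\qquad s_q(n')=k_2\]
by changing at most $L^{2/5+\varepsilon}$ of its $L$ digits in base $q$. Moreover,
\[
\exp\bigl(-L^{2/5+\varepsilon}\bigr)\le
\frac{\#\{n<q^L:s_p(n)=k_1,\ s_q(n)=k_2\}}{\#\{n<q^L:s_q(n)=k_2\}}\le1 .
\]
\end{theorem}

Applying this with either order of the bases, we enlarge the cone in the theorem of Drmota and Spiegelhofer as follows.

\begin{theorem}\label{thm_values}
Let $\varepsilon>0$. If $(k_1,k_2)$ is admissible, $\max(k_1,k_2)$ is sufficiently large, and
\[
\min(k_1,k_2)\ge\max(k_1,k_2)^{2/5+\varepsilon},
\]
then some $n$ satisfies $s_p(n)=k_1$ and $s_q(n)=k_2$.
\end{theorem}

For the bases $2$ and $3$ every pair is admissible, and \cite{DS} shows that $o(X^2)$ pairs in $[1,X]^2$ are missed. Theorem~\ref{thm_values} saves a power of $X$. Applied to $(k_1,k_2)=((dt)^b,(dt)^a)$ with $t\to\infty$, it also solves nonlinear equations between digit sums.

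\begin{corollary}
The number of admissible pairs in $[1,X]^2$ that are not of the form $(s_p(n),s_q(n))$ is $O_\varepsilon(X^{7/5+\varepsilon})$. If $a,b$ are positive integers with $2/5<a/b<5/2$, then
\[s_p(n)^a=s_q(n)^b\]
holds for infinitely many $n$.
\end{corollary}

\subsection{Further directions}

We expect that no growth condition is needed in Theorem~\ref{thm_values}.

\begin{conjecture}
There is a constant $K_0=K_0(p,q)$ such that $(s_p(n),s_q(n))$ takes every admissible value with $\min(k_1,k_2)\ge K_0$.
\end{conjecture}

Heuristically, for fixed $k_2$ there are about $L^{k_2}$ integers $n<q^L$ with $s_q(n)=k_2$, and they share only $O(L)$ values of $s_p$. Some lower bound is necessary, since $s_3(2^a)$ is even for $a\ge1$. We do not prove the conjecture. We also leave open an asymptotic formula for the quotient in Theorem~\ref{thm_main}. Our thresholds are ineffective, because they depend on the subspace theorem.

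\subsection{Auxiliary results}

The theorems rest on two propositions. The first uses a sparse set of positions to bring $s_p$ near its target. Write
\[
\sigma_b(n)=s_p\bigl(\lfloor n/p^{\lfloor\lambda b\rfloor}\rfloor\bigr).
\]

\begin{proposition}\label{prp_sparse}
Let $0<\delta<1/100$, let $L$ be sufficiently large, and put
\[T=\lfloor L^{2/5+2\delta}\rfloor,\qquad B=T\lceil\log L\rceil.\]
There is a set $\mathcal P\subset[B,L)$ with $|\mathcal P|\le T$ having the following property. If $0\le n<q^L$ and $|k_1-\mu L|\le L^{3/5}$, then there is an integer $m\ge0$, whose nonzero base-$q$ digits have positions in $\mathcal P$, such that
\[
\sigma_B(n+m+x)+\mu B=k_1+O(T)\qquad(0\le x<q^B).
\]
\end{proposition}

The second uses the lowest $B$ positions to make both digit sums exact.

\begin{proposition}\label{prp_dense}
There is $c>0$ such that the following holds for all large $B$. Let $n\ge0$ be a multiple of $q^B$, and let $(k_1,k_2)$ be an admissible pair with
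\[
\max_{0\le x<q^B}|\sigma_B(n+x)+\mu B-k_1|\le cB,\qquad
\Bigl|s_q(n)+\frac{q-1}2B-k_2\Bigr|\le cB.
\]
Then some $n'\in[n,n+q^B)$ satisfies $s_p(n')=k_1$ and $s_q(n')=k_2$.
\end{proposition}

\begin{remark}
Ignoring small powers of $L$, the exponent $2/5$ arises as follows. We choose about $T$ digits, starting from the top, and follow the conditional expectation of $s_p$. It can be kept within $L/T$ of the target. We then arrange that each of $T$ further blocks of positions can move it by $\sqrt T$ in either direction. This removes the error if $L/T\le T^{3/2}$.
\end{remark}

\subsection{Plan of the paper}

Section~\ref{sec_deduction} derives the theorems from the propositions. Section~\ref{sec_dio} contains the Diophantine lemmas. The propositions are proved in Sections~\ref{sec_sparse} and~\ref{sec_dense}.

Several ideas come from earlier work. The subspace theorem is used in \cite{DS,Je} to exclude long runs of digits in multiples of a power; we apply it at many scales in succession. Pigeonholing of branching numbers is a standard device in fractal geometry, see \cite{Sh}. We choose digits by the method of conditional expectations \cite{ES}, and Bloom and Croot \cite{BC} also adjust digits block by block from the top. Lemma~\ref{lem_stiff} uses Maurey's sampling argument \cite{Pi}. Reserving the lowest digits in both bases, and using concentration along the resulting progression, follows \cite{Sp}.

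\begin{notation}
Put $Q=pq$ and $\e(x)=\exp(2\pi ix)$. We write $\{x\}$ for the fractional part of $x$, $\langle x\rangle$ for the representative of $x\bmod1$ in $[-\frac12,\frac12)$, and $\|x\|=|\langle x\rangle|$. Intervals of positions or indices consist of integers. All constants may depend on $p$ and $q$, and, where these occur, on the small parameters $\delta$ and $\eta$.
\end{notation}

\section{Propositions~\ref{prp_sparse} and~\ref{prp_dense} imply Theorems~\ref{thm_main} and~\ref{thm_values}}\label{sec_deduction}

Take $T,B,\mathcal P$ from Proposition~\ref{prp_sparse} with $\delta=\min(\varepsilon/3,1/200)$. Let $n<q^L$ and $s_q(n)=k_2$. Replace the digits of $n$ at the positions in $\mathcal P\cup[0,B)$ by zeros. By changing $O(B)$ of the other digits we obtain $n_0<q^L$ with
\[
s_q(n_0)=k_2-\lfloor(q-1)B/2\rfloor .
\]
This is possible because the right side lies between $0$ and $(q-1)(L-B-T)$.

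Apply Proposition~\ref{prp_sparse} to $n_0$. The resulting integer $n_0+m$ is a multiple of $q^B$ below $q^L$, and $s_q(n_0+m)=s_q(n_0)+O(T)$. Since $T=o(B)$, Proposition~\ref{prp_dense} applies to $n_0+m$ and gives the required $n'$. We have changed $O(B)$ digits in total. Each $n'$ therefore arises from at most $(qL)^{O(B)}$ integers $n$. As $B\log L=o(L^{2/5+\varepsilon})$, Theorem~\ref{thm_main} follows.

For Theorem~\ref{thm_values} we may assume that $\varepsilon<1/2$ and, after exchanging the bases if necessary, that
\[\frac{k_1\log p}{p-1}\ge\frac{k_2\log q}{q-1}.\]
Put $L=\lceil k_1/\mu\rceil$. Then $k_1=\mu L+O(1)$ and $L^{2/5+\varepsilon/2}\le k_2\le(q-1)L/2$. Hence Theorem~\ref{thm_main} applies with $\varepsilon/2$.

\section{Diophantine properties}\label{sec_dio}

For an integer $x\ne0$, let $x^*$ be its largest divisor coprime to $Q$. We use the following consequence of the $p$-adic subspace theorem, due to Evertse \cite[Theorem~1 and Corollary~1]{Ev}. The case of coprime integers, stated there, implies the general case on dividing by the greatest common divisor.

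\begin{lemma}\label{lem_evertse}
For each $n\ge2$ there is a constant $C(n)$ with the following property. If $x_1,\dots,x_n$ are nonzero integers with sum zero, and no nonempty proper subsum vanishes, then
\[
\frac{\max_i|x_i|}{\gcd(x_1,\dots,x_n)}\le C(n)\,(x_1^*\cdots x_n^*)^2 .
\]
\end{lemma}

In particular, the exponents of any prime in two of the $x_i$ differ by at most the binary logarithm of the right side.

For real $y$ put
\[
Z(y)=\{a\in\mathbb Z:\|q^ay\|\ge1/(2q)\}.
\]
This set plays the role of the set of nonzero base-$q$ digits of $y$. If $a\notin Z(y)$, then $\|q^{a+1}y\|=q\|q^ay\|$. Consequently
\begin{equation}\label{eq_gap}
Z(y)\cap[a,a+l)=\emptyset\quad\Longrightarrow\quad\|q^ay\|\le q^{-l}/2 .
\end{equation}
Also, if $a\in Z(y-y')$, then $a$ or $a+1$ belongs to $Z(y)\cup Z(y')$. So for every interval $I$,
\begin{equation}\label{eq_triangle}
|Z(y-y')\cap I|\le2|Z(y)\cap I|+2|Z(y')\cap I|+1 .
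\end{equation}

The next lemma says that numbers with few digits cannot cancel after being multiplied by widely separated powers of $p$.

\begin{lemma}\label{lem_subsum}
Let $C_0=C_0(p,q)$ be a sufficiently large integer. Let $K$ and $w'$ be positive integers, with $w'$ sufficiently large in terms of $K$, and put $w=Kw'$. Suppose that
\[
p^{\tau_1}y_1+\dots+p^{\tau_r}y_r=0,
\]
where the $y_i$ are real and the $\tau_i$ are integers in an interval of length $w$. Suppose that $\bigcup_iZ(y_i)\cap[-C_0w,C_0w)$ is covered by $l\ge1$ intervals of $w'$ integers. Let $\mathcal I$ be a nonempty proper subset of $\{1,\dots,r\}$ such that
\[|\tau_i-\tau_{i'}|\ge C_0rlw'\qquad(i\in\mathcal I,\ i'\notin\mathcal I).\]
Then, with $\tau=\min_{i\in\mathcal I}\tau_i$,
\[
\Bigl\|\sum_{i\in\mathcal I}p^{\tau_i-\tau}y_i\Bigr\|\le Q^{-2w}.
\]
\end{lemma}

\begin{proof}
We may assume $0\le\tau_i\le w$. The hypotheses imply $rl\le K$. Put $A=C_0w$. Implied constants in this proof depend only on $p$ and $q$.

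The integer $c_a(y)=q\langle q^ay\rangle-\langle q^{a+1}y\rangle$ has absolute value at most $q$, and it vanishes for $a\notin Z(y)$. Define integers
\[
Y_i=\sum_{-A\le a<A}c_a(y_i)q^{A-1-a}=q^{2A}\langle q^{-A}y_i\rangle-\langle q^Ay_i\rangle .
\]
Then $\|y_i-q^{-A}Y_i\|\le q^{-A}$. Grouping the terms according to the $l$ intervals, we write $Y_i=\sum_{\nu\le l}Y_{i\nu}q^{e_\nu}$ with integers $|Y_{i\nu}|\le2q^{w'}$ and $0\le e_\nu<2A$. The given relation yields
\[
\sum_{i,\nu}Y_{i\nu}p^{\tau_i}q^{e_\nu}-Mq^{2A}+M'=0,
\]
where $M=\sum_ip^{\tau_i}\langle q^{-A}y_i\rangle$ and $M'=\sum_ip^{\tau_i}\langle q^Ay_i\rangle$ are integers of absolute value at most $rp^w$. Partition the nonzero terms into minimal vanishing subsums. Each has at most $K+2$ terms, so the constant in Lemma~\ref{lem_evertse} is at most $2^{w'}$.

Consider a subsum containing neither of the last two terms. By Lemma~\ref{lem_evertse}, the exponents of a prime in its terms differ by $O(rlw')$. Taking a prime factor of $p$, we see that its $\tau_i$ differ by $O(rlw')$. For large $C_0$, its indices $i$ therefore lie all in $\mathcal I$ or all outside $\mathcal I$.

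In a subsum containing one of the last two terms, the exponents of a prime differ by $O(w)$. Taking a prime factor of $q$, we see that each of its $e_\nu$ is $O(w)$ or $2A-O(w)$. For large $C_0$ this gives $e_\nu\le A/2$ or $e_\nu\ge A$.

Thus $\sum_{i\in\mathcal I}p^{\tau_i-\tau}Y_i$ is congruent modulo $q^A$ to an integer of absolute value at most $2Kp^wq^{w'+A/2}$. Dividing by $q^A$, we bound the quantity in the lemma by $3Kp^wq^{w'-A/2}\le Q^{-2w}$.
\end{proof}

Call a real number $y$ \emph{$(H,v)$-rough} if $\|hy\|>Q^{-v}$ for all integers $1\le h\le H$. By \eqref{eq_gap},
\begin{equation}\label{eq_rough}
q^ay\text{ is $(H,v)$-rough}\quad\Longrightarrow\quad Z(hy)\cap[a,a+O(v)]\ne\emptyset\quad(1\le h\le H).
\end{equation}
By iterating Lemma~\ref{lem_subsum} we show that one rough number gives rise to many.

\begin{lemma}\label{lem_density}
For $0<\eta<1$ there is an integer $C=C(\eta)$ with the following property. Let $v,w$ be integers with $C\le v\le w$, and let $1\le H\le\exp(vw^{-\eta})$. Suppose that $x$ is $(2^w,w)$-rough, or that $H=1$ and $x$ is $(1,w)$-rough. Let $W(t)$ be the number of integers $|a|\le Cw$ for which $q^ap^{-t}x$ is $(H,2v)$-rough. Then $W(t)\ge1$ for $1\le t\le w$, and
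\[
\sum_{t=1}^w\frac1{W(t)}\le Cw^\eta .
\]
\end{lemma}

\begin{proof}
Fix an integer $K$ that is large in terms of $\eta$. Put $w_m=vK^m$ and $H_m=H^{(4C_0K)^m}$, and let $M\ge0$ be minimal with $w_M\ge w$. If $C$ is large, then for $m\le M$
\begin{equation}\label{eq_Hm}
\log H_m\le(4C_0)^Mw^{-\eta}w_m\le4C_0w^{-\eta/2}w_m\le w_m/(2K).
\end{equation}
In particular, the given $x$ is $(H_M,w_M)$-rough. Let $W_m(y)$ count the $|a|\le2C_0w_m$ for which $q^ay$ is $(H,2v)$-rough. It suffices to prove, for $0\le m\le M$ and every $(H_m,w_m)$-rough $x$, that
\begin{equation}\label{eq_induction}
\sum_{t=1}^{w_m}\frac1{W_m(p^{-t}x)}\le K^{\eta m}.
\end{equation}
For $m=0$, the number $q^ap^{-t}x$ is $(H,2v)$-rough whenever $-v\le a\le0$ and $1\le t\le v$. So \eqref{eq_induction} holds.

Let $m\ge1$ and $w'=w_{m-1}$. For $0\le i<K$ put $z_i=p^{-iw'}x$. Let $\mathcal N_i$ be the set of $\nu\in[-C_0K,C_0K)$ for which $q^{\nu w'}z_i$ is $(H_{m-1},w')$-rough, and let $n_i=|\mathcal N_i|$. We claim that
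\begin{equation}\label{eq_ni}
n_i\ge1,\qquad |i-i'|<2C_0(n_i+n_{i'})\quad(i\ne i').
\end{equation}
For each $\nu\in[-C_0K,C_0K)\setminus\mathcal N_i$, choose an integer in $[1,H_{m-1}]$ witnessing the failure of roughness. Do the same for $i'$, and let $h\le H_m$ be the product of all these integers. If $\nu\notin\mathcal N_i$ and $\nu w'\le a<(\nu+1)w'$, then \eqref{eq_Hm} gives
\[\|q^ahz_i\|\le H_mp^{-w'}<1/(2q).\]
Hence $Z(hz_i)\cap[-C_0w_m,C_0w_m)$ is covered by $n_i$ intervals of $w'$ integers, and likewise for $i'$. If $n_i=0$, then $\|hz_i\|\le Q^{-2w_m}$ by \eqref{eq_gap}. If the second inequality in \eqref{eq_ni} fails, the same bound follows from Lemma~\ref{lem_subsum}, applied to $p^{iw'}hz_i-p^{i'w'}hz_{i'}=0$. Either way $\|hx\|\le Q^{-w_m}$, contrary to the roughness of $x$. This proves \eqref{eq_ni}.

By \eqref{eq_ni}, at most $4C_0s$ indices satisfy $n_i\le s$. Therefore $\sum_i1/n_i\le4C_0(1+\log K)$. For $1\le t\le w'$ we have
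\[
\sum_{\nu\in\mathcal N_i}W_{m-1}(p^{-t}q^{\nu w'}z_i)\le(4C_0+1)W_m(p^{-t}z_i),
\]
since no exponent of $q$ is counted more than $4C_0+1$ times. The inequality between the harmonic and arithmetic means, followed by the induction hypothesis, gives
\[
\sum_{t=1}^{w'}\frac1{W_m(p^{-t}z_i)}
\le\frac{4C_0+1}{n_i^2}\sum_{\nu\in\mathcal N_i}\sum_{t=1}^{w'}\frac1{W_{m-1}(p^{-t}q^{\nu w'}z_i)}
\le\frac{4C_0+1}{n_i}K^{\eta(m-1)}.
\]
Summing over $i$ proves \eqref{eq_induction}, as $K$ is large.
\end{proof}

Given $j_0$, choose $a_0$ with $Q^{-w}<q^{a_0}p^{-j_0}\le qQ^{-w}$. This number is $(2^w,w)$-rough for large $w$, and $a_0=j_0/\lambda+O(w)$. After enlarging $C$ we obtain the following.

\begin{corollary}\label{cor_density}
Let $\eta,v,w,H$ be as in Lemma~\ref{lem_density}, and let $j_0$ be an integer. If $W(j)$ counts the $a$ with $|a-j_0/\lambda|\le Cw$ for which $q^a/p^j$ is $(H,2v)$-rough, then
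\[\sum_{j_0<j\le j_0+w}\frac1{W(j)}\le Cw^\eta.\]
\end{corollary}

The last lemma of this section will show that most base-$p$ digits of a sparse random integer are nearly uncorrelated with all the others. A \emph{matching} is a set of pairs, no two of which have the same first entry or the same second entry.

\begin{lemma}\label{lem_matching}
Let $0<\delta<1$ and $\kappa=\delta^2/200$, and let $T$ be sufficiently large in terms of $\delta$. Let $\alpha,\beta$ be real, let $I$ be an interval of $T$ integers, and let $\mathcal E$ be a matching whose entries are integers in an interval of length $\lambda T$. For $e=(j,j')\in\mathcal E$ put
\[y_e=\alpha p^{-j}-\beta p^{-j'},\qquad Z_e=Z(y_e)\cap I.\]
Suppose that each $Z_e$ has at most $T^{1-\delta}$ elements, one of which has distance at least $T^{1-\delta/8}$ from both ends of $I$. Then $|\mathcal E|\le T^{1-\kappa}$.
\end{lemma}

\begin{proof}
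Multiplying $\alpha,\beta$ by a power of $q$, we may assume $I=[0,T)$. Fix an even $r>1+8/\delta$, and then a large power $K$ of two. Put $\gamma=K^{-\delta/8}$ and $M=\lceil\log_KT\rceil$. A \emph{$w$-cell} is an interval $[\nu w,(\nu+1)w)$ with $\nu\in\mathbb Z$.

\medskip\noindent\textbf{Choosing scales.}
For $0\le m\le M$, let $N_m$ be the number of $K^m$-cells meeting $Z_e$, rounded down to a power of two. Then $N_M=1$ and $1\le N_{m-1}/N_m\le K$. At the cost of a factor $(1+\log_2K)^M$ in $|\mathcal E|$, we may assume that the sequence $(N_m)$ does not depend on $e$.

The numbers $\rho_m=K^{m-M}N_m$ are nondecreasing, with $\rho_0\le T^{-\delta}$ and $\rho_M=1$. Call $m\ge1$ \emph{porous} if
\[
\rho_m\ge T^{-\delta/2},\qquad \rho_m/\rho_{m-1}\ge K^{\delta/4},\qquad K^{m+1}\le T^{1-\delta/8}.
\]
Over the $m$ satisfying the first condition, the ratios $\rho_m/\rho_{m-1}\le K$ have product at least $T^{\delta/2}$. Those violating the second condition contribute at most $K^{\delta M/4}$ to this product. So at least $\delta M/4-O(1)$ indices satisfy the first two conditions. The third excludes at most $\delta M/8+O(1)$ indices. Thus at least $\delta M/10$ indices are porous.

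Let $m$ be porous, and put $w=K^m$, $w'=w/K$, $N=N_m$. Then each $Z_e$
\begin{equation}\label{eq_porous}
\text{meets at least $N$ $w$-cells and at most $2\gamma^2KN$ $w'$-cells, and has }|Z_e|\le NwT^{-\delta/2}.
\end{equation}
In particular $w\ge T^{\delta/2}$. We shall prove the following claim.
\begin{quote}
Let $\mathcal E'\subset\mathcal E$ and $|\mathcal E'|\ge T^{1-\delta/5}$. Then one can choose a side (first or second entry), and an interval of length $2\gamma w$ in each $w$-cell, so that at least $|\mathcal E'|/(4r)$ pairs of $\mathcal E'$ have their entry on that side in a chosen interval.
\end{quote}
Granting this, go through the porous indices, each time keeping only the pairs given by the claim. Stop if fewer than $T^{1-\delta/5}$ pairs remain. If we never stop, one side is chosen at least $\delta M/20$ times. At each of these scales, the final entries on that side occupy at most $3\gamma K$ of the $K$ subcells of any cell. The final set then has $\ll K^M(3\gamma)^{\delta M/20}$ elements. In both cases the original matching has size
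\[
\ll_K\bigl(12r(1+\log_2K)\bigr)^MT^{1-\delta^2/160}.
\]
This proves the lemma if $K$ is large enough.

\medskip\noindent\textbf{Constructing walks.}
Suppose that the claim fails, and put $D=wT^{-\delta/4}$. Whenever a $w$-cell contains entries on one side, but fewer than $D$ of them lie outside some union of $r$ intervals of length $2\gamma w$, delete from $\mathcal E'$ all pairs whose entry on that side is in the cell. Repeat this as long as possible. Each cell is treated at most once per side. Since the claim fails, we delete at most $|\mathcal E'|/2+O(DT/w)$ pairs. So some pairs remain; fix one of them, $e_1$.

A \emph{walk} is a sequence $e_1,\dots,e_r$ of remaining pairs $e_i=(j_i,j_i')$, together with integers $\tau_1=0,\tau_2,\dots,\tau_r$, such that:
\begin{itemize}
\item for odd $i$, the entries $j_i,j_{i+1}$ lie in one $w$-cell and $\tau_{i+1}-\tau_i=j_{i+1}-j_i$;
\item for even $i<r$, the same holds for $j_i',j_{i+1}'$;
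\item any two of the $\tau_i$ differ by more than $\gamma w$.
\end{itemize}
By construction there are at least $D^{r-1}$ walks. A walk is determined by its $\tau_i$, because $\mathcal E$ is a matching. We have $|\tau_i|\le rw$ and, by telescoping,
\begin{equation}\label{eq_walk}
\sum_{i=1}^r(-1)^ip^{\tau_i}y_{e_i}=\beta p^{-j_1'}-\beta p^{\tau_r-j_r'}.
\end{equation}
Classify the walks by $\tau_r-j_r'$ and by the numbers $\lfloor\tau_i/w'\rfloor$. There are $O_K(T)$ classes. We show that within one class each $\tau_i$ takes $O(wT^{-3\delta/8})$ values. It follows that $D^{r-1}\ll_KT(wT^{-3\delta/8})^{r-1}$, which contradicts the choice of $r$.

\medskip\noindent\textbf{Walks in one class.}
Fix a class and an index $i$. Let $t_1<\dots<t_s$ be the values of $\tau_i$ in this class. Choose a walk for each value, and let $y^{(l)}$ be the number $y_{e_i}$ of the $l$th walk. Put $C_1=2C_0r+2$. The implied constants below do not depend on $K$.

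Consider the elements of $Z(y^{(1)})\cap I$ at distance more than $C_1w$ from the ends of $I$. There is at least one, since $Kw\le T^{1-\delta/8}$. Select one from each $w$-cell containing any. This gives a set $\mathcal H$ with $|\mathcal H|\ge\max(1,N-O(1))\gg N$. Every $w'$-cell meets $O(1)$ of the intervals $[a-C_1w,a+C_1w]$, $a\in\mathcal H$. By \eqref{eq_porous} and Markov's inequality, for each $l$ at least half of the $a\in\mathcal H$ have the following two properties.
\begin{itemize}
\item[(i)] Inside $[a-C_1w,a+C_1w]$, the sets $Z_e$ belonging to the walks $1$, $l$ and $s$ together meet $O(\gamma^2K)$ $w'$-cells.
\item[(ii)] The set $Z(y^{(l)})$ has $O(wT^{-\delta/2})$ elements in this interval.
\end{itemize}
Fix an $a\in\mathcal H$ that works for at least half of the indices $l$, and let $l$ be one of these.

Subtract the identities \eqref{eq_walk} for the walks $l$ and $s$, and multiply by $q^{a-w}$. The right sides cancel. Apply Lemma~\ref{lem_subsum} to the resulting $2r$ terms, with $2rK$ in place of $K$, and with $\mathcal I$ consisting of the two terms of index $i$. Their exponents are at distance at least $\gamma w-w'$ from all the others. By (i), the required separation is $O(\gamma^2w)$, so the lemma applies for large $K$. It gives
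\begin{equation}\label{eq_compare}
\bigl\|q^{a'}\bigl(y^{(l)}-p^{t_s-t_l}y^{(s)}\bigr)\bigr\|\le q^{2w}Q^{-4rw}\le Q^{-w}\qquad(|a'-a|\le w).
\end{equation}
The same holds with $1$ in place of $l$. Since $a\in Z(y^{(1)})$, the number $x=q^ap^{t_s-t_1}y^{(s)}$ satisfies $\|x\|\ge1/(4q)$.

Apply Lemma~\ref{lem_density} to $x$, with $\eta=\delta/8$, $H=1$, $v=C$, and $w'$ in place of $w$. We may assume $K\ge2C$. Let $l\ge2$ be one of our indices. If $a''$ is counted by $W(t_l-t_1)$, then $\|q^{a+a''}y^{(l)}\|\gg1$ by \eqref{eq_compare}. So $a+a''$ is within $O(1)$ of $Z(y^{(l)})$. Now (ii) gives $W(t_l-t_1)\ll wT^{-\delta/2}$, and Lemma~\ref{lem_density} yields $s\ll wT^{-3\delta/8}$.
\end{proof}

\section{Proof of Proposition~\ref{prp_sparse}}\label{sec_sparse}

In addition to $T$ and $B$, we use the parameters
\[
\kappa=\delta^2/200,\qquad T_1=\lfloor L^{3/5}\rfloor,\qquad B_1=T\lfloor T^{1-3\delta}\rfloor,\qquad R=T^{1/2-2\delta}.
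\]
Note that $B=o(B_1)$ and $B_1=o(L)$. Divide $[B,B_1)$ into \emph{short blocks} of length $T$, and $[B_1,L)$ into blocks of lengths between $T_1$ and $2T_1$. The endpoints of all these blocks are called \emph{levels}. Put $S(a)=T$ for $a<B_1$ and $S(a)=T_1$ otherwise. For an interval $I=[b',b)$ put $S(I)=S(b-1)$.

\subsection{A sparse set of positions}

Let $I=[b',b)\subset[0,L)$. Call $j\in(\lambda b',\lambda b]$ \emph{regular for $I$} if
\[
|Z(h/p^j)\cap I|\ge S(I)^{1-\delta}\qquad(1\le h\le L^{20}).
\]

\begin{lemma}\label{lem_regular}
All but at most $S(I)^{1-\delta/2}$ of the $j\in(\lambda b',\lambda b]$ are regular for $I$.
\end{lemma}

\begin{proof}
Take $\eta=\delta/100$, $v=\lceil L^{2\eta}\rceil$, $H=L^{20}$, and a large constant $C'$. Apart from $O(v)$ integers near its ends, $(\lambda b',\lambda b]$ is covered by $O(\log L)$ intervals $(j_0,j_0+w]$ such that $v\le w\le L$ and $j_0/\lambda$ has distance at least $C'w$ from the ends of $I$. Apply Corollary~\ref{cor_density} to each of them. By \eqref{eq_rough}, we have $|Z(h/p^j)\cap I|\gg W(j)/v$ for all $1\le h\le H$. So $W(j)\ll vS(I)^{1-\delta}$ if $j$ is not regular. The number of such $j$ is therefore $\ll S(I)^{1-\delta}L^{3\eta}\log L$.
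\end{proof}

Choose $\mathcal A\subset[0,L)$ at random, including each $a$ independently with probability $S(a)^{-1+2\delta}$. By Chernoff's inequality and a union bound over $L^{O(1)}$ events, we can fix $\mathcal A$ with the following properties.
\begin{itemize}
\item[(A1)] We have $|\mathcal A|\le T/4$ and $|\mathcal A\cap[0,B_1)|\le2T^{1-\delta}$. Each short block contains at most $2T^{2\delta}$ elements of $\mathcal A$.
\item[(A2)] Let $I\subset[0,L)$ be an interval, and let $y=h/p^{j}$ or $y=h/p^{j'}-1/p^j$, where $|h|\le L^{20}$ and $1\le j,j'\le\lambda L$. If $|Z(y)\cap I|\ge S(I)^{1-\delta}/5$, then $|Z(y)\cap I\cap\mathcal A|\ge T^\delta/10$.
\end{itemize}

Let the $\xi_a$ be independent and uniform on $\{0,1\}$, and put
\[X_I=\sum_{a\in\mathcal A\cap I}\xi_aq^a.\]
In the situation of (A2),
\begin{equation}\label{eq_decay}
|\E\e(yX_I)|=\prod_{a\in\mathcal A\cap I}|\cos(\pi q^ay)|\le L^{-100}.
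\end{equation}
By the Erd\H os--Tur\'an inequality, for every real $\theta$ and every $j$ regular for $I$,
\begin{equation}\label{eq_discrepancy}
\text{the distribution of $\theta+X_I/p^j$ modulo $1$ has discrepancy $O(L^{-20})$.}
\end{equation}

\subsection{Conditional expectations}

For a level $b$ and $n\ge0$ define
\[F_b(n)=\E\,s_p(n+X_{[0,b)}).\]
The base-$p$ digit of $n$ at position $j-1$ is $\lfloor p\{n/p^j\}\rfloor$. Hence Lemma~\ref{lem_regular} and \eqref{eq_discrepancy} give
\begin{equation}\label{eq_mean}
F_b(n)=\E\,\sigma_b(n+X_{[0,b)})+\mu b+O(S(b)).
\end{equation}
To control carries, put $j(b)=\lfloor\lambda b+S(b)^{1-\delta/4}\rfloor$. Call $n$ \emph{safe at $b$} if $\lfloor(n+x)/p^{j(b)}\rfloor$ is constant for $0\le x\le3q^b$. Every $n<q^L$ is safe at $L$. If $n$ is safe at $b$, then \eqref{eq_mean} implies
\begin{equation}\label{eq_safe}
F_b(n)=\sigma_b(n+x)+\mu b+O(S(b))\qquad(0\le x\le3q^b).
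\end{equation}

\begin{lemma}\label{lem_step}
Let $I=[b',b)$ be a block.
\begin{itemize}
\item[(a)] For every $n\ge0$, the integer $n+X_I$ is safe at $b'$ with probability $1-O(L^{-20})$.
\item[(b)] If $n$ is safe at $b$ and $0\le m\le2q^b$, then $F_{b'}(n+m)=F_b(n)+O(S(b))$.
\item[(c)] Let $n$ be safe at $b$, and put $D_n=F_{b'}(n+X_I)-F_b(n)$. For either choice of sign there is a value $m$ of $X_I$ such that $n+m$ is safe at $b'$ and
\[\pm\bigl(F_{b'}(n+m)-F_b(n)\bigr)\ge\tfrac12\E|D_n|-L^{-2}.\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $S(I)=S(b')$. By Lemma~\ref{lem_regular}, some $j$ with $\lambda b'+\frac12S(b')^{1-\delta/4}<j\le j(b')$ is regular for $I$. By \eqref{eq_discrepancy}, we have $\{(n+X_I)/p^j\}\le1-L^{-20}$ with probability $1-O(L^{-20})$. Since $3q^{b'}/p^j<L^{-20}$, this proves (a).

Part (b) follows from \eqref{eq_mean} at $b'$ and \eqref{eq_safe} at $b$, because $b-b'$ and $\sigma_{b'}-\sigma_b$ are $O(S(b))$.

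For (c), note that $\E D_n=0$, and that $|D_n|\ll L$ by (b). So the positive part of $\pm D_n$, restricted to the event in (a), has expectation $\frac12\E|D_n|+O(L^{-19})$. If this expectation is positive, some safe value reaches it. Otherwise $\E|D_n|\ll L^{-19}$, and some safe value has $|D_n|\ll L^{-19}$.
\end{proof}

\subsection{Integers for which a block has little effect}

Let $I=[b,b+T)$ be a short block with $b+T<B_1$, and put $j_I=\lfloor\lambda(b+T/2)\rfloor$. Call $n$ \emph{stiff for $I$} if it is safe at $b+T$ and $\E|D_n|\le R$. We show that stiff integers have few possible patterns of base-$p$ digits just below position $j_I$. The reason is that most of these digits can be read from Fourier coefficients of $D_n$, while the bound on $\E|D_n|$ allows a short approximate description of these coefficients.

\begin{lemma}\label{lem_stiff}
The integers that are stiff for $I$ can be divided into at most $\exp(T^{1-\kappa}\log^3L)$ classes, so that any $n,n'$ in the same class satisfy
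\[\|(n-n')/p^{j_I}\|\le q^{-T/5}.\]
\end{lemma}

\begin{proof}
Let $J=(\lambda(b+T/4),j_I]$. Let $\mathcal G$ be the set of $j$ regular for $I$ such that $j/\lambda$ has distance at least $2T^{1-\delta/8}$ from the ends of $I$. Let $\mathcal X$ be the set of $1\le j\le j(b+T)$ that are neither in $\mathcal G$ nor regular for $[0,b)$. By Lemma~\ref{lem_regular}, $|\mathcal X|\ll T^{1-\delta/8}$.

\medskip\noindent\textbf{Separating frequencies.}
Let $y=h/p^j-h'/p^{j'}\ne0$, where $j,j'\in\mathcal G$ and $|h|,|h'|\le L^5$. Then
\[p^{-\max(j,j')}\le|y|\le2L^5p^{-\min(j,j')}.\]
The least element of $Z(y)$ is $-\log_q|y|+O(1)$, so it lies in $I$ at distance at least $T^{1-\delta/8}$ from the ends. Thus Lemma~\ref{lem_matching} is applicable to such numbers.

Fix $h$ with $|h|\le L^5$ and $p\nmid h$. Take a maximal matching of pairs of distinct $j,j'\in\mathcal G$ with $|Z(h/p^j-h/p^{j'})\cap I|\le T^{1-\delta}$. Let $E_h$ be the set of its entries. Then $|E_h|\le2T^{1-\kappa}$, and every such pair has an entry in $E_h$.

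Call $(j,j')\in\mathcal G^2$ an \emph{$h$-coincidence} if $(h,j')\ne(1,j)$ and
\[|Z(h/p^{j'}-1/p^j)\cap I|<T^{1-\delta}/5.\]
Here $h/p^{j'}-1/p^j\ne0$, as $p\nmid h$. By \eqref{eq_triangle}, the $h$-coincidences with $j\notin E_1$ have distinct second entries, and those with $j'\notin E_h$ have distinct first entries. So those with both properties form a matching. By Lemma~\ref{lem_matching}, at most $|E_h|+T^{1-\kappa}\le3T^{1-\kappa}$ $h$-coincidences have $j\notin E_1$. Put
\[
\omega(j)=\sum_{|h|\le L^5,\ p\nmid h}\frac{\#\{j':(j,j')\text{ is an $h$-coincidence}\}}{|h|},\qquad
J'=\Bigl\{j\in J\cap\mathcal G:\omega(j)\le\frac1{\log L}\Bigr\}.
\]
Then $\sum_{j\in\mathcal G\setminus E_1}\omega(j)\ll T^{1-\kappa}\log L$, and hence $|J\setminus J'|\ll T^{1-\kappa}\log^2L$. The sets $\mathcal X$ and $J'$ do not depend on $n$.

\medskip\noindent\textbf{Recovering digits.}
Put $g(x)=\lfloor p\{x\}\rfloor-(p-1)/2$. Its Fourier coefficients are $\hat g(h)=-p/(2\pi ih)$ for $p\nmid h$, and zero for $p\mid h$. Define
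\[\phi_{j,n}(m)=\E\,g\bigl((n+m+X_{[0,b)})/p^j\bigr).\]
If $n$ is safe at $b+T$, then
\[D_n=c_n+\sum_{1\le j'\le j(b+T)}\phi_{j',n}(X_I)\]
with a constant $c_n$, which is $O(L)$ because $\E D_n=0$. We claim that for $j\in J'$,
\begin{equation}\label{eq_recover}
\E\Bigl[\Bigl(D_n-\sum_{j'\in\mathcal X}\phi_{j',n}(X_I)\Bigr)\e(-X_I/p^j)\Bigr]=\hat g(1)\e(n/p^j)+O(1/\log L).
\end{equation}
The constant $c_n$ is negligible by \eqref{eq_decay}. If $j'$ is regular for $[0,b)$, then $\phi_{j',n}\ll L^{-20}$ by \eqref{eq_discrepancy}. For $j'\in\mathcal G$, replace $g$ by its Fej\'er mean $\tilde g$ of order $L^5$. The function $|g-\tilde g|$ has integral $O(L^{-4})$ and variation $O(1)$. By \eqref{eq_discrepancy} and Koksma's inequality, the total error is $O(L^{-3})$. What remains is
\[
\sum_{j'\in\mathcal G}\sum_{|h|\le L^5}\Bigl(1-\frac{|h|}{L^5}\Bigr)\hat g(h)\e\Bigl(\frac{hn}{p^{j'}}\Bigr)\,
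\E\e\Bigl(\frac{hX_{[0,b)}}{p^{j'}}\Bigr)\,
\E\e\Bigl(\Bigl(\frac h{p^{j'}}-\frac1{p^j}\Bigr)X_I\Bigr).
\]
The term $(h,j')=(1,j)$ gives the main term, since $X_{[0,b)}/p^j\le q^{-T/4}$. The coincidences contribute $O(\omega(j))$. All other terms are negligible by \eqref{eq_decay}. This proves \eqref{eq_recover}.

\medskip\noindent\textbf{Defining the classes.}
We record three pieces of data for each stiff $n$.

First, since $\E|D_n|\le R$, the vector $(\E[D_n\e(-X_I/p^j)])_{j\in J}$ is a convex combination of the vectors $\pm R(\e(-m/p^j))_{j\in J}$, where $m$ runs through the values of $X_I$. Draw $\lceil R^2\log^4L\rceil$ independent samples from this combination. By Hoeffding's inequality, with positive probability their average approximates every coordinate to within $1/\log L$. Record one such average. By (A1) there are $\exp(O(T^{1-2\delta}\log^4L))$ possibilities.

Second, for $j\in\mathcal X$ and $0\le\theta<1$, let $V_j(\theta)$ be the expected variation of $t\mapsto g(t+X_{[0,b+T)}/p^j)$ on $[0,\theta]$. Then $0\le V_j\le2p$ and
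\[
\E|\phi_{j,n}(X_I)-\phi_{j,n'}(X_I)|\le\bigl|V_j(\{n/p^j\})-V_j(\{n'/p^j\})\bigr|.
\]
Record $\lfloor L^2V_j(\{n/p^j\})\rfloor$ for all $j\in\mathcal X$. There are $\exp(O(T^{1-\delta/8}\log L))$ possibilities.

Third, record $\lfloor2p\{n/p^j\}\rfloor$ for all $j\in J\setminus J'$. There are $\exp(O(T^{1-\kappa}\log^2L))$ possibilities.

The number of records is within the stated bound. Suppose that $n$ and $n'$ have the same record. Then $\|(n-n')/p^j\|\le1/(2p)$ for all $j\in J$. For $j\in J'$ this follows from \eqref{eq_recover}, and for the other $j$ from the third piece of data. Hence $\|(n-n')/p^{j-1}\|=p\|(n-n')/p^j\|$ for $j\in J$, and so $\|(n-n')/p^{j_I}\|\le p^{-|J|}\le q^{-T/5}$.
\end{proof}

A single string of $\ell=\lfloor T^{1-\kappa/2}\rfloor$ consecutive digits now suffices to avoid stiffness in many blocks, whatever choices are made afterwards.

\begin{lemma}\label{lem_avoid}
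There are a level $b^*<B_1$, an integer $a^*$ with $B\le a^*\le b^*-T$, and a family $\mathcal F$ of at least $T^{1-4\delta}$ short blocks inside $[B,b^*-T)$, with the following property. For every $n\ge0$ there is $0\le u<q^\ell$ such that $n+uq^{a^*}+m$ is not stiff for any $I\in\mathcal F$ and any value $m$ of $X_{[0,B_1)}$.
\end{lemma}

\begin{proof}
Let $v\asymp T$ be the largest integer with $Q^{3v}\le q^{T/5}$. Apply Corollary~\ref{cor_density} with $\eta=\kappa/8$, $H=q^\ell$, $j_0=\lfloor\lambda B_1/2\rfloor$ and $w=\lfloor c'B_1\rfloor$. Here $c'>0$ is so small that all $a$ and all $j/\lambda$ occurring there lie in $[B_1/4,3B_1/4]$. The condition on $H$ holds because $vw^{-\eta}\gg T^{1-\kappa/4}$.

The intervals $(j_I-v,j_I]$ are disjoint, and those contained in $(j_0,j_0+w]$ have $\gg w$ elements in total. By the Cauchy--Schwarz inequality, the sum of $W(j)$ over these elements is $\gg w^{2-\eta}$. Hence there is an $a^*$ such that $q^{a^*}/p^j$ is $(H,2v)$-rough for $\gg w^{1-\eta}$ of them. These $j$ belong to $\gg w^{1-\eta}/T\gg T^{1-3\delta-2\eta}$ blocks $I$. For each of these blocks,
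\begin{equation}\label{eq_separated}
\|hq^{a^*}/p^{j_I}\|>p^{-v}Q^{-2v}\ge q^{-T/5}\qquad(1\le h\le q^\ell).
\end{equation}
The case $h=1$ shows that $I$ starts below $a^*$. Let $b^*$ be the least level with $b^*\ge a^*+T$, and let $\mathcal F$ be the family of these blocks. They lie in $[B,b^*-T)$.

Fix $I\in\mathcal F$, a value $m$, and a class from Lemma~\ref{lem_stiff}. By \eqref{eq_separated}, at most one $u\in[0,q^\ell)$ puts $n+uq^{a^*}+m$ in this class. By (A1), the number of excluded $u$ is at most
\[
T\cdot2^{2T^{1-\delta}}\exp(T^{1-\kappa}\log^3L)<q^\ell.\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Proposition~\ref{prp_sparse}}

Put
\[
\mathcal P_0=(\mathcal A\cap[B,L))\cup[a^*,a^*+\ell),\qquad
\mathcal P=(\mathcal P_0\cup(\mathcal P_0+1))\cap[0,L).
\]
Then $|\mathcal P|\le T$. Consider the sum of a value of $X_{[B,L)}$ and a number $uq^{a^*}$ with $0\le u<q^\ell$. In this addition, only positions in $\mathcal P_0$ can produce a carry. No carry is produced at or beyond the first position $a\ge a^*+\ell$ outside $\mathcal A$, and this position is less than $L$. So the nonzero digits of the sum have positions in $\mathcal P$.

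Let $n$ and $k_1$ be given. Starting with $n_L=n$, we construct for each level $b$ an integer $n_b$ that is safe at $b$. Put $\Delta_b=|F_b(n_b)-k_1|$. By \eqref{eq_safe}, $\Delta_L\ll T_1$.

Let $I=[b',b)$ be a block with $b\ne b^*$. Apply Lemma~\ref{lem_step}(c) to $n_b$, with the sign of $k_1-F_b(n_b)$, and add the resulting value of $X_I$ to obtain $n_{b'}$. If this step passes the target, it does so by $O(S(b))$, by Lemma~\ref{lem_step}(b). Thus
\begin{equation}\label{eq_recursion}
\Delta_{b'}\le\max\bigl(\Delta_b-\tfrac12\E|D_{n_b}|+L^{-2},\ O(S(b))\bigr).
\end{equation}
At $b=b^*$, choose $u$ for $n_{b^*}$ by Lemma~\ref{lem_avoid}. Add $uq^{a^*}$, and then any value of $X_I$ that makes the sum safe at $b^*-T$. By Lemma~\ref{lem_step}(a) and (b), this is possible and changes $\Delta$ by $O(T)$. It follows that $\Delta_{b^*-T}\ll T_1$.

In all later steps $S(b)=T$, and $n_b$ equals $n_{b^*}+uq^{a^*}$ plus a value of $X_{[0,B_1)}$. By the choice of $u$, we have $\E|D_{n_b}|>R$ at every block of $\mathcal F$. Iterating \eqref{eq_recursion} gives
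\[
\Delta_B\le\max\bigl(O(T_1)-\tfrac12R|\mathcal F|,\ O(T)\bigr).
\]
Since $\delta<1/100$,
\[
R|\mathcal F|\ge T^{3/2-6\delta}\gg L^{3/5+3\delta/5-12\delta^2}\ge L^{3/5+\delta/3}.
\]
Therefore $\Delta_B\ll T$. By \eqref{eq_safe} at the level $B$, the integer $m=n_B-n$ has the required property. \qed

\section{Proof of Proposition~\ref{prp_dense}}\label{sec_dense}

Put $j=\lfloor\lambda B\rfloor-1$. Since $2p^j\le q^B$, the interval $[n,n+q^B)$ contains an interval $\mathcal J=[Mp^j,(M+1)p^j)$. By hypothesis,
\[\Bigl|k_1-s_p(M)-\frac{p-1}2j\Bigr|\le cB+O(1).\]
Let $t\asymp B$ be the largest integer such that $P=Q^{2t}\le q^{B/4}$, and put $N=2^t$. Choose integers $0\le\alpha<p^t$ and $0\le\beta<q^t$ with
\begin{align*}
s_p(\alpha)&=k_1-s_p(M)-\frac{p-1}2(j-2t+\log_pN)+O(1),\\
s_q(\beta)&=k_2-s_q(n)-\frac{q-1}2(B-2t+\log_qN)+O(1).
\end{align*}
This is possible for small $c$. Indeed, the first right side is $(p-1)t(1-\frac12\log_p2)+O(cB+1)$, which lies in $[0,(p-1)t]$, and similarly for the second.

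Let $z$ be uniformly distributed on the integers in $\mathcal J$ with
\[z\equiv\alpha p^t\bmod p^{2t},\qquad z\equiv\beta q^t\bmod q^{2t}.\]
There are $\asymp q^B/P$ of them. Let $(r,l)$ be $(p,j)$ or $(q,B)$, and put $l'=\lfloor l/2\rfloor$. Prescribing the base-$r$ digits of $z$ at the positions $[2t,l')$ confines $z$ to one residue class modulo $Pr^{l'-2t}\le q^{3B/4}$. Prescribing those at the positions $[l',l)$ confines $z$ to an interval of length $r^{l'}\ge P$. In each case, every string has at most a constant times the probability it would have for independent uniform digits. So each of these four partial digit sums has second moment $O(B)$ about the mean it would have for such digits. Hence there is a $z$ with
\[
k_1-s_p(z)=\frac{p-1}2\log_pN+O(\sqrt B),\qquad
k_2-s_q(z)=\frac{q-1}2\log_qN+O(\sqrt B).
\]

The pair on the left is admissible, since $s_p(z)\equiv s_q(z)\bmod d$. As $\log N\asymp B$, the main term in Drmota's theorem is $\gg1/\log N$ for this pair. So for large $B$ there is $0\le x<N$ with $s_p(x)=k_1-s_p(z)$ and $s_q(x)=k_2-s_q(z)$. Finally, $z$ is divisible by $Q^t$ and $x<\min(p^t,q^t)$, so adding $x$ to $z$ causes no carry in either base. Thus $n'=z+x$ lies in $\mathcal J$ and satisfies $s_p(n')=k_1$ and $s_q(n')=k_2$. \qed

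\end{document}
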